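# Trisecant Lines And Jacobians: A Short Proof

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $(X,\Theta)$ be an indecomposable complex principally polarized abelian variety, with $\Theta$ symmetric, and let $K:X\to|2\Theta|^*$ be its Kummer morphism. When $X$ is a Jacobian, Fay's identity [F] provides a four-parameter family of lines meeting $K(X)$ three times. Gunning [G] and Welters [W] showed that a suitable one-parameter family of such trisecants forces $X$ to be a Jacobian, and Welters asked whether a single trisecant is enough.

This note gives a short proof of the answer obtained by Debarre in [D2]: *$X$ is a Jacobian exactly when it contains points $a,b,c$ with the following two properties:*

(i) *$a-b$ and $b-c$ generate a dense subgroup of $X$,*

(ii) *$K(a)$, $K(b)$, $K(c)$ are three distinct points of a line.*

We prove the sharper forms of this statement, theorems 3.1 and 4.1 of [D2], with their hypotheses unchanged. They are theorems 4.1 and 5.1 below.

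For three distinct points, the proof in [D2] first produces an auxiliary degenerate trisecant. It then builds two formal curves, one for each of two translations, and compares them order by order. We need neither the auxiliary trisecant nor the comparison. Instead, we read the trisecant relation as a *cocycle condition* $h_{12}+h_{23}+h_{31}=0$ on three abelian functions, and solve the three associated difference equations together, with one unknown curve. There is then a single obstruction at each order: a meromorphic section on $\Theta$, whose polar set is stable under both translations by symmetry. The same induction covers degenerate trisecants.

Several ideas are borrowed. Reaching Welters' criterion order by order goes back to Arbarello and De Concini [AC] and to [D1]. Moving an obstruction by translations is the idea of [D2]; for two points $a_i$, our lemmas 3.4 and 3.5 are residue versions of its lemmas 3.10 and 3.12. Difference equations of the type (3.2), and the computation of a residue on $\Theta$ in two ways, appear in [K] and [KS]. In [K], Krichever answers Welters' question without any density hypothesis, by a much longer argument using commuting difference operators and their spectral curves. Arbarello, Codogni and Pareschi [ACP] give algebro-geometric proofs of his results for flexes and degenerate trisecants. We use none of the results of these papers, and we do not remove Debarre's hypothesis.

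## 2. The set up

Write $X=\mathbf C^g/\Lambda$. Elliptic curves being Jacobians, we assume $g\ge2$. We take for $\Theta$ the divisor of Riemann's theta function $\theta$. It is reduced and irreducible, and its translates $\Theta_x=\Theta+x$, for $x\in X$, are pairwise distinct. Given points of $X$ are lifted to $\mathbf C^g$ without change of notation. For any function or section $F$, put $F_x(z)=F(z-x)$. The empty set has infinite codimension.

The addition formula identifies $|2\Theta|^*$ with $|2\Theta|$ in such a way that $K(x)$ is the class of $\theta_x\theta_{-x}$. Thus $K(x)=K(y)$ if and only if $x=\pm y$ in $X$, and three points of $K(X)$ lie on a line if and only if the corresponding products are linearly dependent.

If a meromorphic function $F$ on $\mathbf C^g$ has at most a simple pole along $\Theta_x$, we set
$$\operatorname{Res}_xF=(\theta\,F_{-x})|_\Theta .$$
This residue is zero if and only if $F$ has no pole along $\Theta_x$. When $F$ is $\Lambda$-periodic, it is a meromorphic section of $\mathcal O_\Theta(\Theta)$. Since all residues live on $\Theta$ itself, residues along different translates can be compared.

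We use the following standard fact.

(2.1) *Every regular section of $\mathcal O_\Theta(\Theta)$ is the restriction of a derivative $\partial_w\theta$, with $w\in\mathbf C^g$.*

Indeed, the sequence $0\to\mathcal O_X\to\mathcal O_X(\Theta)\to\mathcal O_\Theta(\Theta)\to0$ shows that these sections form a space of dimension $g$. If $\partial_w\theta$ vanishes on $\Theta$, then $\Theta$ is stable under $\mathbf Cw$, so that $w=0$.

As in [D2], Jacobians are recognized by Welters' criterion ([W], theorem 0.5).

(2.2) *Let $x_1,x_2,x_3$ be distinct points of $X$. If the set of $\zeta\in X$ for which $K(\zeta+x_1)$, $K(\zeta+x_2)$, $K(\zeta+x_3)$ lie on a line has positive dimension, then $(X,\Theta)$ is the Jacobian of a smooth curve.*

## 3. A formal curve of trisecants

Both kinds of trisecant will be handled by one statement, used with $m=2$ and with $m=3$.

**Theorem 3.1.** *Let $a_1,\dots,a_m,s$, with $m\ge2$, be points of $\mathbf C^g$ that are distinct in $X$. For $i\ne j$, let $\kappa_{ij}=-\kappa_{ji}$ be non-zero constants, and define meromorphic functions on $X$ by*
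$$h_{ij}=\kappa_{ij}\,\frac{\theta_s\,\theta_{a_i+a_j-s}}{\theta_{a_i}\,\theta_{a_j}} .$$
*Suppose that:*

(i) *$h_{ij}+h_{jk}+h_{ki}=0$ whenever $i,j,k$ are distinct,*

(ii) *the residue $f=\operatorname{Res}_{a_j}h_{ij}$ is the same for all $i\neq j$,*

(iii) *$\operatorname{codim}_X\bigcap_{x\in G}\Theta_x>2$, where $G$ is the subgroup of $X$ generated by the $a_i-a_j$.*

*Then $(X,\Theta)$ is the Jacobian of a smooth curve.*

**Proof.** We look for power series $D\in\epsilon\,\mathbf C[[\epsilon]]^g$ and $\lambda_1,\dots,\lambda_m\in1+\epsilon\,\mathbf C[[\epsilon]]$ such that $\varphi=\theta_D/\theta$, expanded in powers of $\epsilon$, satisfies
$$E_{ij}:=\lambda_j\varphi_{a_j}-\lambda_i\varphi_{a_i}-\epsilon\,h_{ij}\,\varphi_s=0\qquad\text{for all } i\ne j. \tag{3.2}$$
Whatever the choice of $D$ and the $\lambda_i$, we have $E_{ji}=-E_{ij}$, and $E_{ij}+E_{jk}+E_{ki}=0$ by (i). Moreover,
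$$\theta_{a_i}\theta_{a_j}E_{ij}=\lambda_j\,\theta_{a_i}\theta_{a_j+D}-\lambda_i\,\theta_{a_j}\theta_{a_i+D}-\epsilon\,\kappa_{ij}\,\theta_{a_i+a_j-s}\,\theta_{s+D}, \tag{3.3}$$
so the coefficients of $E_{ij}$ have at most simple poles along $\Theta_{a_i}$ and $\Theta_{a_j}$, and no others.

The choice $D=0$, $\lambda_i=1$ solves (3.2) modulo $\epsilon$. Let $n\geq1$, and suppose that we have a solution modulo $\epsilon^n$:
$$E_{ij}\equiv\epsilon^ne_{ij}\pmod{\epsilon^{n+1}} .$$
Translation by an element of $\Lambda$ multiplies $\varphi$, hence also $E_{ij}$, by an element of $1+\epsilon\,\mathbf C[[\epsilon]]$. The $e_{ij}$ are therefore meromorphic functions on $X$. We will make them vanish by changing the terms of order $n$ in $D$ and in the $\lambda_i$.

**Lemma 3.4.** *The residue $\rho=\operatorname{Res}_{a_j}e_{ij}$ is the same for all $i\ne j$.*

**Proof.** The divisor $\Theta_{a_i+a_j-s}$ differs from $\Theta_{a_i}$ and $\Theta_{a_j}$, and $h_{ij}\varphi_s$ vanishes on it. Restricting $E_{ij}$ to this divisor and translating by $s-a_i-a_j$ gives
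$$\lambda_j\varphi_{s-a_i}\equiv\lambda_i\varphi_{s-a_j}\pmod{\epsilon^n}\qquad\text{on }\Theta .$$
In other words, the restriction of $\varphi_{s-a_j}/\lambda_j$ to $\Theta$ does not depend on $j$ modulo $\epsilon^n$. On the other hand, (ii) gives
$$\lambda_j^{-1}\operatorname{Res}_{a_j}E_{ij}=\theta_D-\epsilon f\,\varphi_{s-a_j}/\lambda_j\qquad\text{on }\Theta .$$
Modulo $\epsilon^{n+1}$, the right side is independent of $i$ and $j$, and the left side is $\epsilon^n\operatorname{Res}_{a_j}e_{ij}$. ∎

**Lemma 3.5.** *The section $\rho$ of $\mathcal O_\Theta(\Theta)$ is regular.*

**Proof.** Let $Z\subset\Theta$ be the set of points where $\rho$ is not regular. Fix $i\ne j$ and write $e_{ij}=r/(\theta_{a_i}\theta_{a_j})$, where $r$ is a regular section of $\mathcal O_X(\Theta_{a_i}+\Theta_{a_j})$. Then $\rho_{a_j}$ is the restriction of $r/\theta_{a_i}$ to $\Theta_{a_j}$. It is regular at a point if and only if $r$ belongs to the ideal $(\theta_{a_i},\theta_{a_j})$ at that point. Hence $Z+a_j$ is the support of the restriction of $r$ to the scheme $\Theta_{a_i}\cap\Theta_{a_j}$.

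Since $e_{ji}=-e_{ij}$, this description is symmetric in $i$ and $j$, and $Z+a_i=Z+a_j$. Thus $Z$ is stable under $G$. It therefore lies in $\bigcap_{x\in G}\Theta_x$, and has codimension $>2$ in $X$ by (iii). But the complete intersection $\Theta_{a_i}\cap\Theta_{a_j}$ has no embedded components, so the support of a non-zero section of a line bundle on it has codimension $2$ in $X$. Hence $Z$ is empty. ∎

By (2.1), we can write $\rho=\partial_w\theta|_\Theta$. Replace $D$ with $D+\epsilon^nw$. This subtracts
$$(\partial_w\theta/\theta)_{a_j}-(\partial_w\theta/\theta)_{a_i}$$
from $e_{ij}$, and removes both of its poles. The $e_{ij}$ are now constants. As they form a cocycle, we have $e_{ij}=e_{1j}-e_{1i}$, with the convention $e_{11}=0$. Replacing each $\lambda_j$ with $\lambda_j-\epsilon^ne_{1j}$ then makes them all zero. This completes the induction, and (3.2) has a solution.

In this solution, $D\neq0$. Otherwise $\varphi=1$ and $h_{12}$ would be constant, whereas it has a pole along $\Theta_{a_2}$. Put $\zeta=\frac12(D-a_1-a_2)$. Translating (3.3), for $(i,j)=(1,2)$, by $-\frac12(a_1+a_2+D)$ gives
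$$\lambda_2\,\theta_{\zeta+a_2}\theta_{-\zeta-a_2}-\lambda_1\,\theta_{\zeta+a_1}\theta_{-\zeta-a_1}-\epsilon\,\kappa_{12}\,\theta_{\zeta+s}\theta_{-\zeta-s}=0 .$$
So the $3\times3$ minors defining the set in (2.2), for the points $a_1,a_2,s$, vanish along the non-constant formal curve $\zeta(\epsilon)$. That set has positive dimension at $\zeta(0)$, and (2.2) applies. ∎

## 4. The case of a degenerate trisecant

Taking $m=2$ gives theorem 3.1 of [D2].

**Theorem 4.1.** *Let $u,v$ be points of $X$. Suppose that:*

(i) *$K(u)$ and $K(v)$ are distinct smooth points of $K(X)$, and the line through them is tangent to $K(X)$ at $K(u)$,*

(ii) *$\operatorname{codim}_X\bigcap_{p\in\mathbf Z}\Theta_{2pu}>2$.*

*Then $(X,\Theta)$ is the Jacobian of a smooth curve.*

**Proof.** The morphism $K$ induces an embedding of $X/\pm1$ ([BL], theorem 4.8.1). So (i) implies that $u,-u,v$ are distinct in $X$, and that $\theta_v\theta_{-v}$ is a linear combination of $\theta_u\theta_{-u}$ and its first derivatives with respect to $u$. That is, for some $\alpha\in\mathbf C$ and $w\in\mathbf C^g$,
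$$\frac{\theta_v\theta_{-v}}{\theta_u\theta_{-u}}=\alpha+(\partial_w\theta/\theta)_{-u}-(\partial_w\theta/\theta)_u .$$
The left side is the function $h_{12}$ of theorem 3.1 for $(a_1,a_2,s)=(u,-u,v)$ and $\kappa_{12}=1$. In that theorem, condition (i) is vacuous, condition (ii) holds with $f=\partial_w\theta|_\Theta$, and condition (iii) is our hypothesis (ii). ∎

## 5. The case of a non-degenerate trisecant

Taking $m=3$ gives the main result of [D2], its theorem 4.1.

**Theorem 5.1.** *Let $a,b,c$ be points of $X$. Suppose that:*

(i) *$K(a)$, $K(b)$, $K(c)$ are three distinct points of a line,*

(ii) *$\operatorname{codim}_X\bigcap\Theta_{pa+qb+rc}>2$, the intersection being over all integers $p,q,r$ with $p+q+r=0$.*

*Then $(X,\Theta)$ is the Jacobian of a smooth curve.*

The intersection in (ii) is a proper closed subset of $X$, stable under translation by $a-b$ and $b-c$. It is therefore empty when these two points generate a dense subgroup.

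**Proof.** By (i), there are non-zero constants $\alpha,\beta,\gamma$ with
$$\alpha\,\theta_a\theta_{-a}+\beta\,\theta_b\theta_{-b}+\gamma\,\theta_c\theta_{-c}=0 . \tag{5.2}$$
Take $(a_1,a_2,a_3)=(a,b,c)$ and $s=a+b+c$. These four points are distinct in $X$, because $a\pm b$, $b\pm c$ and $c\pm a$ are non-zero. Set
$$h_{12}=\gamma\,\frac{\theta_s\theta_{-c}}{\theta_a\theta_b},\qquad h_{23}=\alpha\,\frac{\theta_s\theta_{-a}}{\theta_b\theta_c},\qquad h_{31}=\beta\,\frac{\theta_s\theta_{-b}}{\theta_c\theta_a},\qquad h_{ji}=-h_{ij}.$$
We check the three conditions of theorem 3.1. Condition (i) is (5.2) multiplied by $\theta_s/(\theta_a\theta_b\theta_c)$, and condition (iii) is our hypothesis (ii).

For condition (ii), observe that $h_{ij}-h_{kj}=h_{ik}$ has no pole along $\Theta_{a_j}$. So $f_j=\operatorname{Res}_{a_j}h_{ij}$ does not depend on $i$. Computing $f_1$ and $f_2$ with $i=3$, we find on $\Theta$:
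$$f_1-f_2=\beta\,\frac{\theta_{b+c}\theta_{-a-b}}{\theta_{c-a}}+\alpha\,\frac{\theta_{a+c}\theta_{-a-b}}{\theta_{c-b}}=\frac{\theta_{-a-b}}{\theta_{c-a}\theta_{c-b}}\bigl(\alpha\,\theta_{c+a}\theta_{c-a}+\beta\,\theta_{c+b}\theta_{c-b}\bigr).$$
By (5.2) translated by $c$, the last factor equals $-\gamma\,\theta_{2c}\,\theta$, which vanishes on $\Theta$. Hence $f_1=f_2$, and $f_2=f_3$ by cyclic symmetry. ∎

## 6. Complements

It remains to check the classical half of the statement in the introduction. Let $X$ be the Jacobian of a curve $C\subset X$, let $p_1,\dots,p_4$ be distinct points of $C$, and choose $\zeta$ with $2\zeta=p_4-p_1-p_2-p_3$. By Fay's identity [F], the images under $K$ of
$$a=\zeta+p_1,\qquad b=\zeta+p_2,\qquad c=\zeta+p_3$$
lie on a line. They are distinct, because each of $a\pm b$, $b\pm c$, $c\pm a$ is a difference of two of the $p_i$.

Since $C-C$ generates $X$, each of the countably many non-trivial continuous characters $\chi:X\to S^1$ defines a proper real-analytic subset $\{\chi(p_1-p_2)=1\}$ of $C\times C$. Choose $(p_1,p_2)$ outside all of these. Then $a-b=p_1-p_2$ already generates a dense subgroup of $X$.

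## References

[AC] E. Arbarello, C. De Concini: *Another proof of a conjecture of S. P. Novikov on periods of abelian integrals on Riemann surfaces*, Duke Math. J. **54** (1987), 163–178.

[ACP] E. Arbarello, G. Codogni, G. Pareschi: *Characterizing Jacobians via the KP equation and via flexes and degenerate trisecants to the Kummer variety: an algebro-geometric approach*, arXiv:2009.14324.

[BL] C. Birkenhake, H. Lange: *Complex Abelian Varieties*, second edition, Springer, 2004.

[D1] O. Debarre: *Trisecant lines and Jacobians*, J. Alg. Geom. **1** (1992), 5–14.

[D2] O. Debarre: *Trisecant lines and Jacobians, II*, Compositio Math. **107** (1997), 177–186. Statements are numbered as in arXiv:alg-geom/9306007.

[F] J. Fay: *Theta Functions on Riemann Surfaces*, Lecture Notes in Math. **352**, Springer, 1973.

[G] R. C. Gunning: *Some curves in abelian varieties*, Invent. Math. **66** (1982), 377–389.

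[K] I. Krichever: *Characterizing Jacobians via trisecants of the Kummer variety*, Ann. of Math. (2) **172** (2010), 485–516.

[KS] I. Krichever, T. Shiota: *Abelian solutions of the soliton equations and geometry of abelian varieties*, arXiv:0804.0794.

[W] G. Welters: *A criterion for Jacobi varieties*, Ann. of Math. (2) **120** (1984), 497–504.
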